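\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title[Individual stability of HMF Poisson ground states]{Uniqueness and individual stability of ground states for the HMF Poisson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
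We study the minimizers of the energy of the HMF Poisson system among all rearrangements of a bounded function $f_0$. Fontaine, Lemou and M\'ehats proved that the set of these ground states is orbitally stable, and left open the stability of each of them. We show that the ground states are totally ordered modulo translations. It follows that, for every $f_0$ and every $\lambda>0$ outside a countable set, the class of $\lambda f_0$ has exactly one ground state up to translation, and that this state is orbitally stable. The exceptional set is empty under a convexity condition, but not in general. For almost every $\lambda$ the stability is quantitative. This comes from a criterion which also covers every decreasing steady state made of one cluster that fills at most three quarters of the circle.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The HMF Poisson model}
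Hamiltonian mean field (HMF) models \cite{MS,AR} are kinetic equations for particles on a circle which attract each other through a pair potential. For the cosine potential the mean field has only two degrees of freedom, and much is known. Lemou, Luz and M\'ehats \cite{LLM} proved the nonlinear stability of decreasing steady states under the criterion of Ogawa \cite{O}, using the rearrangements with respect to the microscopic energy of \cite{LMR,L}. More recently, the linearized dynamics near inhomogeneous states was analysed in \cite{BGHP}, and the large time nonlinear dynamics in \cite{FRS}.

For the Poisson potential, the reference result is that of Fontaine, Lemou and M\'ehats \cite{FLM}. They minimize the energy under one, two or infinitely many constraints, and the last problem contains the other two. With one or two constraints they prove that each minimizer is stable. With infinitely many constraints they obtain only the stability of the whole set of minimizers \cite[Theorem 6]{FLM}, for lack of a uniqueness result. To our knowledge this has not been improved since. Here we prove uniqueness and individual stability for every profile and all but countably many values of the mass. We also show that uniqueness does fail for some masses.

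With $\T=\R/2\pi\mathbb Z$, the system is
\begin{equation}\label{HMF}
\partial_tf+v\,\partial_\theta f-\partial_\theta\phi_f\,\partial_vf=0,\qquad f(0)=f_{init}\ge0,\qquad (\theta,v)\in\T\times\R,
\end{equation}
where the potential is defined by
\[
\phi_f''=\rho_f-\frac{\|f\|_{L^1}}{2\pi},\qquad \int_\T\phi_f=0,\qquad \rho_f=\int_\R f\dd v .
\]
The Green function of this problem and its derivative are bounded by $1$, so that $\|\phi_f\|_{L^\infty}$ and $\|\phi_f'\|_{L^\infty}$ are at most $\|f\|_{L^1}$. We work in the spaces
\[
\cE=\{f\ge0:\ \|f\|_\cE:=\|(1+v^2)f\|_{L^1}<\infty\},\qquad X=\Big\{\phi\in H^1(\T):\int_\T\phi=0\Big\},
\]
with $\|\phi\|_X=\|\phi'\|_{L^2(\T)}$. The flow formally preserves the energy
\[
\cH(f)=\cK(f)-\cP(f),\qquad \cK(f)=\iint\frac{v^2}2f\dd\theta\dd v,\qquad \cP(f)=\frac12\|\phi_f\|_X^2,
\]
and the distribution function $\mu_f(h)=|\{f>h\}|$.

In Section \ref{s:structure} we show that the ground states are totally ordered. Section \ref{s:unique} is about uniqueness and Section \ref{s:stab} about stability. A second order expansion is proved in the Appendix.

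\subsection{Statement of the results}
A \emph{profile} is a nonzero function $f_0\in\cE\cap L^\infty$. No continuity is required. We write
\[
M=\|f_0\|_{L^1},\qquad \bar\rho=\frac M{2\pi},\qquad \mu=\mu_{f_0},\qquad f_0^\#(s)=|\{h>0:\mu(h)>s\}| .
\]
The problem with infinitely many constraints is
\begin{equation}\label{H0}
H_0=\inf\{\cH(f):\ f\in\cE,\ \mu_f=\mu\}.
\end{equation}
Its minimizers are called \emph{ground states}, and they form the set $\cG(f_0)$.

\begin{defi}
A \emph{centred steady state} is a profile of the form $Q=F(\frac{v^2}2+\phi_Q(\theta))$, where $F$ is nonincreasing and $\phi_Q$ is even and nondecreasing on $[0,\pi]$. It is \emph{homogeneous} if $\phi_Q=0$.
\end{defi}

\subsubsection{Structure and uniqueness of the ground states}
The first theorem, proved in Section \ref{s:order}, says that one real number distinguishes the ground states.

\begin{theo}[Ordering of the ground states]\label{t:order}
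Let $f_0$ be a profile.
\begin{enumerate}
\item The set $\cG(f_0)$ is nonempty and compact in $\cE$. Each of its elements is a translate in $\theta$ of a centred steady state.
\item If $Q_1,Q_2$ are centred ground states and $\cP(Q_1)\le\cP(Q_2)$, then
\[
\int_0^\theta\rho_{Q_1}\le\int_0^\theta\rho_{Q_2}\qquad\text{for all }\theta\in[0,\pi].
\]
Two ground states with the same value of $\cP$ are translates of each other.
\end{enumerate}
\end{theo}

We now vary the mass by replacing $f_0$ with $\lambda f_0$. Let $\Lambda(f_0)$ be the set of $\lambda>0$ for which $\cG(\lambda f_0)$ contains two elements that are not translates of each other. The next theorem is proved in Section \ref{s:unique}.

\begin{theo}[Uniqueness of the ground state]\label{t:unique}
Let $f_0$ be a profile.
\begin{enumerate}
\item The set $\Lambda(f_0)$ is at most countable.
\item It is empty if $s\mapsto\frac1s\int_0^sf_0^\#$ is convex on $(0,\infty)$, in particular if $f_0^\#$ is convex.
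\item If $S=|\{f_0>0\}|$ is finite, then $\Lambda(f_0)\subset(0,S^2/M)$.
\item If $f_0=\|f_0\|_{L^\infty}$ on a set of positive measure, then $\Lambda(f_0)\ne\emptyset$: for some $\lambda$, a homogeneous and an inhomogeneous ground state coexist.
\end{enumerate}
\end{theo}

Item (2) covers, for instance, Gaussian and compactly supported power laws in the action, $f_0^\#(s)=Ae^{-bs}$ and $A(1-bs)_+^k$ with $k\ge1$. By item (4), the exceptional set cannot be removed from item (1), even for smooth compactly supported profiles. Discontinuous transitions of this kind are familiar in the physics of the cosine model \cite{AFRY}.

\subsubsection{Orbital stability}
As in \cite{FLM}, we consider weak solutions which respect the conservation laws.

\begin{defi}
A \emph{solution} is a weak solution $f:[0,\infty)\to\cE$ of \eqref{HMF}, continuous in time in the sense of distributions, such that $\mu_{f(t)}=\mu_{f_{init}}$ and $\cH(f(t))\le\cH(f_{init})$ for all $t$. A steady state $Q$ is \emph{orbitally stable} if for every $\eps>0$ there is $\eta>0$ such that every solution with $\|f_{init}-Q\|_\cE<\eta$ satisfies
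\[
\inf_{\theta_0\in\T}\|f(t,\cdot+\theta_0,\cdot)-Q\|_\cE<\eps\qquad\text{for all }t\ge0 .
\]
\end{defi}

The perturbations need not be bounded, symmetric or equimeasurable with $Q$. Our main result is proved in Section \ref{s:main}.

\begin{theo}[Individual orbital stability]\label{t:stab}
Let $f_0$ be a profile.
\begin{enumerate}
\item For every $\lambda\notin\Lambda(f_0)$, hence for all but countably many $\lambda>0$, every ground state of $\lambda f_0$ is orbitally stable.
\item In general, let $Q\in\cG(f_0)$ and let $I$ be the connected component of $\cP(Q)$ in the compact set $\Sigma=\cP(\cG(f_0))\subset\R$. For every $\eps>0$ there is $\eta>0$ such that every solution with $\|f_{init}-Q\|_\cE<\eta$ satisfies
\[
\inf\{\|f(t)-\tilde Q\|_\cE:\ \tilde Q\in\cG(f_0),\ \cP(\tilde Q)\in I\}<\eps\qquad\text{for all }t\ge0 .
\]
In particular, $Q$ is orbitally stable whenever $I$ is a point.
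\end{enumerate}
\end{theo}

Item (2) contains the collective stability result of \cite{FLM}. One case remains open: for $\lambda\in\Lambda(f_0)$ we do not exclude that $\cP(\cG(\lambda f_0))$ contains an interval, and we do not decide whether the corresponding states are individually stable.

\subsubsection{Quantitative stability}
Let $Q=F(\frac{v^2}2+\phi)$ be a centred steady state, not necessarily a ground state. We set
\begin{equation}\label{q}
q(\psi)=\int_{(\min\phi,\infty)}\Big(\inf_{c\in\R}\int_{\{\phi<e\}}\frac{\sqrt2\,(\psi(\theta)-c)^2}{\sqrt{e-\phi(\theta)}}\dd\theta\Big)\,(-\mathrm dF(e))
\end{equation}
and
\[
\kappa(Q)=\sup\{q(\psi):\ \psi\in X\text{ even},\ \|\psi\|_X=1\}.
\]
This is the analogue of the constant $\kappa_0$ of \cite{LLM}. The distance to a rearrangement class with distribution function $\mu$ is measured by the conserved quantity
\[
\cD(f)=\int_0^\infty(1+\mu(h)^2)\,|\mu_f(h)-\mu(h)|\dd h .
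\]
The last theorem, in which $\mu=\mu_Q$, is proved in Section \ref{s:quant}.

\begin{theo}[Quantitative stability]\label{t:quant}
\leavevmode
\begin{enumerate}
\item A centred steady state $Q$ with $\kappa(Q)<1$ is orbitally stable. Moreover there are $C,\eta>0$ with the following property. For every solution with $\|f_{init}-Q\|_\cE<\eta$ there are shifts $\theta(t)$ such that, for all $t\ge0$,
\[
\|\phi_{f(t)}(\cdot+\theta(t))-\phi_Q\|_X^2\le C\zeta,\qquad \|f(t,\cdot+\theta(t),\cdot)-Q\|_{L^1}^2\le C\zeta\log(2+1/\zeta),
\]
where $\zeta=(\cH(f_{init})-\cH(Q))_++\cD(f_{init})$. If $Q$ has compact support, then $\zeta\le C\|f_{init}-Q\|_\cE$.
\item Every centred steady state whose density vanishes outside $[-\frac{3\pi}4,\frac{3\pi}4]$ satisfies $\kappa<1$.
\item For every profile $f_0$ and almost every $\lambda>0$, the centred ground state of $\lambda f_0$ satisfies $\kappa<1$.
\end{enumerate}
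\end{theo}

The function $F$ may have jumps and flat parts. We read $\zeta\log(2+1/\zeta)$ as $0$ when $\zeta=0$.

The reduction of \eqref{H0} to a functional of the potential comes from \cite{LMR,L,LLM,FLM}. The new observation is that this functional is submodular with respect to the force field $\phi'|_{(0,\pi)}$. Several classical ideas then become available. Ordering minimizers by taking maxima and minima is standard in Aubry--Mather theory \cite{Mo} and in lattice programming \cite{To}. Comparison of cumulated masses is used for Keller--Segel equations, see \cite{KY}. The proof of Theorem \ref{t:unique}(2) is the argument of Krasnosel'skii for sublinear operators \cite{Kr}. For the stability of isolated extremizers in a rearrangement class, see Burton \cite{Bu}.

\section{Structure of the set of ground states}\label{s:structure}

\subsection{Rearrangement with respect to the microscopic energy}
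Fix a profile $f_0$ and let $h_0=\|f_0\|_{L^\infty}$. Let $\nu$ be the image under $\mu$ of the Lebesgue measure on $(0,h_0)$. It is a finite measure on $(0,\infty)$, with $\nu((s,\infty))=f_0^\#(s)$ and $\int s\dd\nu=M$. The integral of $v^2/2$ over a set of area $s$ is at least $s^3/(96\pi^2)$. Hence
\begin{equation}\label{cube}
\int_0^\infty\mu_f(h)^3\dd h\le96\pi^2\cK(f),\qquad f\in\cE .
\end{equation}
In particular $\int s^3\dd\nu<\infty$, and $\cD$ is finite on $\cE$.

For $\phi\in C(\T)$, put $E_\phi=\frac{v^2}2+\phi(\theta)$ and
\[
a_\phi(e)=|\{E_\phi<e\}|=\int_\T\sqrt{8(e-\phi)_+}\dd\theta .
\]
Let $e_\phi:[0,\infty)\to[\min\phi,\infty)$ be the inverse of $a_\phi$, and let
\[
n_\phi^s=\sqrt{8(e_\phi(s)-\phi)_+},\qquad\text{so that}\quad\int_\T n_\phi^s=s .
\]
We have $e_0(s)=s^2/(32\pi^2)$ and $|e_\phi(s)-e_\psi(s)|\le\|\phi-\psi\|_{L^\infty}$. Thus $\|n^s_\phi-n^s_\psi\|_{L^\infty}\le4\|\phi-\psi\|_{L^\infty}^{1/2}$.

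The rearrangement $f_0^{*\phi}=f_0^\#\circ a_\phi\circ E_\phi$ satisfies $\{f_0^{*\phi}>h\}=\{E_\phi<e_\phi(\mu(h))\}$. It is equimeasurable with $f_0$, and its density is the continuous function $\int n_\phi^s\dd\nu(s)$. We denote its potential by $T\phi$. A profile $Q$ is a nonincreasing function of $E_{\phi_Q}$ if and only if $Q=Q^{*\phi_Q}$, and it is then a stationary solution of \eqref{HMF}.

Let $B_\phi(s)$ be the integral of $E_\phi$ over $\{E_\phi<e_\phi(s)\}$, and let $\Psi(y)=\frac1{12}(8y_+)^{3/2}$. We have $yn\le n^3/24+\Psi(y)$ for $n\ge0$, with equality for $n=\Psi'(y)=\sqrt{8y_+}$. Therefore
\begin{equation}\label{dual}
B_\phi(s)=\min_{n\ge0,\ \int n=s}\int_\T\Big(\frac{n^3}{24}+\phi n\Big)=\max_{e\in\R}\Big(es-\int_\T\Psi(e-\phi)\Big),
\end{equation}
and the extrema are attained at $n_\phi^s$ and $e_\phi(s)$. The reduced energy is
\[
\cJ(\phi)=\frac12\|\phi\|_X^2+\cB(\phi),\qquad \cB(\phi)=\int B_\phi(s)\dd\nu(s)=\iint E_\phi f_0^{*\phi},\qquad\phi\in X .
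\]
By \eqref{dual}, $\int\psi\,n^s_{\phi+\psi}\le B_{\phi+\psi}(s)-B_\phi(s)\le\int\psi\,n^s_\phi$. So $\cB$ is $M$-Lipschitz for the uniform norm, and for $\phi,\psi\in X$
\begin{equation}\label{dB}
\frac{\mathrm d}{\mathrm d\tau}\cB(\phi+\tau\psi)=-\int_\T\psi'\,\big(T(\phi+\tau\psi)\big)' .
\end{equation}

The following identity is a form of the rearrangement inequalities of \cite{L,LLM}.

\begin{lem}\label{l:id}
Let $\phi\in X$ and $f\in\cE$. Set $A_h=\{f>h\}\triangle\{f_0^{*\phi}>h\}$ and
\[
\Gamma_\phi(f)=\int_0^\infty\iint_{A_h}|E_\phi-e_\phi(\mu(h))|\dd\theta\dd v\dd h .
\]
Then
\begin{equation}\label{id}
\cJ(\phi)+\Gamma_\phi(f)=\cH(f)+\frac12\|\phi-\phi_f\|_X^2-\int_0^\infty e_\phi(\mu(h))\,(\mu_f(h)-\mu(h))\dd h .
\end{equation}
The last integral is at most $(1+\|\phi\|_{L^\infty})\cD(f)$ in absolute value. In particular
\begin{equation}\label{JH}
\cJ(\phi_f)\le\cH(f)+(1+\|f\|_{L^1})\cD(f),\qquad \cJ(\phi)=\cH(f_0^{*\phi})+\frac12\|\phi-T\phi\|_X^2 .
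\end{equation}
\end{lem}

\begin{proof}
With $e=e_\phi(\mu(h))$ we have $|E_\phi-e|\mathbf 1_{A_h}=(E_\phi-e)(\mathbf 1_{f>h}-\mathbf 1_{E_\phi<e})$. Integration gives
\[
\Gamma_\phi(f)=\iint E_\phi f-\cB(\phi)-\int_0^\infty e_\phi(\mu)(\mu_f-\mu)\dd h .
\]
Since $\int\phi\rho_f=-\int\phi'\phi_f'$, we also have $\iint E_\phi f+\frac12\|\phi\|_X^2=\cH(f)+\frac12\|\phi-\phi_f\|_X^2$. This proves \eqref{id}. The bound follows from $|e_\phi(s)|\le s^2+\|\phi\|_{L^\infty}$. For \eqref{JH}, take first $\phi=\phi_f$ and then $f=f_0^{*\phi}$.
\end{proof}

Near a fixed point of $T$, the potential and the conserved quantities control the distribution function.

\begin{lem}\label{l:control}
Let $\phi=T\phi$ and $Q=f_0^{*\phi}$. For $f\in\cE$ set
\[
Z(f)=(\cH(f)-\cH(Q))_++\cD(f)+\|\phi_f-\phi\|_X^2 .
\]
For all $\delta>0$,
\begin{equation}\label{cheb}
\|f-Q\|_{L^1}\le\omega(\delta)+\frac{1+M}\delta Z(f)+\cD(f),\qquad \omega(\delta)=\int\big|\{|E_\phi-e_\phi(s)|<\delta\}\big|\dd\nu(s).
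\end{equation}
Moreover, $Z(f_k)\to0$ if and only if $\|f_k-Q\|_\cE\to0$.
\end{lem}

\begin{proof}
Here $\cJ(\phi)=\cH(Q)$, so \eqref{id} gives $\Gamma_\phi(f)\le(1+M)Z(f)$. We have $\|f-Q\|_{L^1}=\int_0^\infty|A_h|\dd h$. The levels $h\ge h_0$ contribute at most $\cD(f)$. For $h<h_0$, split $A_h$ according to whether $|E_\phi-e_\phi(\mu(h))|<\delta$ or not. This gives \eqref{cheb}.

Suppose that $Z(f_k)\to0$. Since $\omega(\delta)\le8\pi h_0\sqrt\delta$, we get $f_k\to Q$ in $L^1$. Also $\limsup\cK(f_k)\le\cK(Q)$, because $\cP(f_k)\to\cP(Q)$. Now
\[
\iint v^2|f_k-Q|=2(\cK(f_k)-\cK(Q))+2\iint v^2(Q-f_k)_+,
\]
and the last term tends to $0$ by dominated convergence. So $\|f_k-Q\|_\cE\to0$.

For the converse, only $\cD$ needs an argument. We have $\int|\mu_f-\mu|\dd h\le\int|A_h|\dd h$. By H\"older's inequality, for every $A>0$,
\begin{equation}\label{Dcont}
\cD(f)\le(1+A^2)\|f-Q\|_{L^1}+\Big(\int_{\{\mu>A\}}\mu^3\dd h\Big)^{2/3}\|\mu_f-\mu\|_{L^3}.
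\end{equation}
We conclude with \eqref{cube}, letting $k\to\infty$ and then $A\to\infty$.
\end{proof}

\subsection{Existence and compactness}
For continuous profiles and uniformly bounded sequences, the next lemma is essentially contained in \cite[Section 4]{FLM}.

\begin{lem}\label{l:compact}
We have $H_0=\min_X\cJ$. Every minimizer $\phi$ of $\cJ$ satisfies $T\phi=\phi$, and $\phi\mapsto f_0^{*\phi}$ is a bijection from the set of these minimizers onto $\cG(f_0)$. If $f_k\in\cE$, $\cD(f_k)\to0$ and $\limsup\cH(f_k)\le H_0$, then a subsequence of $(f_k)$ converges in $\cE$ to a ground state.
\end{lem}

\begin{proof}
The space $X$ embeds compactly in $C(\T)$, on which $\cB$ is Lipschitz. So $\cJ$ is coercive, and a minimizing sequence has a subsequence which converges weakly to a minimizer. The norms converge too, so the convergence is strong.

If $\phi$ is a minimizer, \eqref{JH} gives $\cJ(T\phi)\le\cH(f_0^{*\phi})=\cJ(\phi)-\frac12\|\phi-T\phi\|_X^2$. Hence $T\phi=\phi$ and $\cH(f_0^{*\phi})=\min\cJ$. If $\mu_f=\mu$, then $\cH(f)=\cJ(\phi_f)+\Gamma_{\phi_f}(f)$ by \eqref{id}. The last term vanishes only if $f=f_0^{*\phi_f}$, because the level sets of $E_{\phi_f}$ are negligible. This proves the first two assertions.

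For the last one, note that $|\|f_k\|_{L^1}-M|\le\cD(f_k)$. By \eqref{JH}, $(\phi_{f_k})$ is a minimizing sequence for $\cJ$. A subsequence converges in $X$ to a minimizer, and Lemma \ref{l:control} applies.
\end{proof}

\subsection{Ordering of the ground states}\label{s:order}
We first describe the shape of the fixed points of $T$.

\begin{lem}\label{l:shape}
Let $\phi=T\phi\ne0$, $u_-=\min\phi$ and $u_+=\max\phi$. Then $\phi\in C^2(\T)$ and, for some $c>0$,
\begin{equation}\label{morse}
\phi'^2\ge c\,(\phi-u_-)(u_+-\phi).
\end{equation}
After a translation, there is an integer $\ell\ge1$ such that $\phi$ is even and $2\pi/\ell$-periodic, $\phi'>0$ on $(0,\pi/\ell)$, and $\phi''(0)>0>\phi''(\pi/\ell)$. If $\ell=1$, then $\phi'$ is concave on $[0,\pi]$. If $\phi$ minimizes $\cJ$, then $\ell=1$.
\end{lem}

\begin{proof}
We have $\phi''=R(\phi)-\bar\rho$, where $R(u)=\int\sqrt{8(e_\phi(s)-u)_+}\dd\nu(s)$ is continuous and nonincreasing. So $\phi\in C^2$ and $\frac12\phi'^2=U(\phi)$ for a primitive $U$ of $R-\bar\rho$. On $[u_-,u_+]$ the function $U$ is concave, nonnegative and not identically zero, and it vanishes at both ends. This gives \eqref{morse} and $U'(u_-)>0>U'(u_+)$.

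Every critical point of $\phi$ is thus a nondegenerate global extremum. Between two consecutive ones, $\phi$ is obtained by inverting $\int\mathrm du/\sqrt{2U(u)}$. The symmetry and the periodicity follow. If $\ell=1$, then $\phi''=R(\phi)-\bar\rho$ is nonincreasing on $[0,\pi]$. If $\ell\ge2$, the function $\phi(\cdot/\ell)\in X$ has the same distribution as $\phi$, hence the same value of $\cB$, and its norm is $\|\phi\|_X/\ell$. So $\phi$ is not a minimizer.
\end{proof}

The key fact is that a stronger attraction towards $\theta=0$ concentrates every level set.

\begin{lem}[Comparison principle]\label{l:comp}
Let $\phi_1,\phi_2\in C(\T)$ be even, with $\phi_2-\phi_1$ nondecreasing on $[0,\pi]$. For all $s>0$ and $\theta\in[0,\pi]$,
\[
\int_0^\theta n^s_{\phi_1}\le\int_0^\theta n^s_{\phi_2},\qquad\text{and therefore}\quad (T\phi_1)'(\theta)\le(T\phi_2)'(\theta).
\]
If moreover $\phi_1(0)=\min\phi_1$, then either $n^s_{\phi_1}(0)<n^s_{\phi_2}(0)$ or $n^s_{\phi_1}\equiv n^s_{\phi_2}$.
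\end{lem}

\begin{proof}
The function $d=(e_{\phi_2}(s)-\phi_2)-(e_{\phi_1}(s)-\phi_1)$ is nonincreasing on $[0,\pi]$. So $n^s_{\phi_2}-n^s_{\phi_1}$ is first nonnegative and then nonpositive there, and its integral is zero. This gives the first inequality. The second follows from
\begin{equation}\label{Tprime}
(T\phi)'(\theta)=\int\Big(\int_0^\theta n^s_\phi\Big)\dd\nu(s)-\bar\rho\,\theta\qquad(\phi\text{ even}).
\end{equation}
If $\phi_1(0)=\min\phi_1$, then $n^s_{\phi_1}(0)>0$. In that case $n^s_{\phi_2}(0)\le n^s_{\phi_1}(0)$ forces $d(0)\le0$. Then $n^s_{\phi_2}\le n^s_{\phi_1}$ everywhere, and the two functions are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
Item (1) follows from Lemmas \ref{l:compact} and \ref{l:shape}. Let $\phi_1,\phi_2$ be the potentials of two centred ground states.

\medskip
\textbf{Step 1}: Submodularity.

Let $\phi_\vee,\phi_\wedge\in X$ be the even functions whose derivatives on $(0,\pi)$ are $\max(\phi_1',\phi_2')$ and $\min(\phi_1',\phi_2')$. The functions $\psi=\phi_\vee-\phi_1=\phi_2-\phi_\wedge$ and $\phi_1-\phi_\wedge$ are nondecreasing on $[0,\pi]$. By \eqref{dB} and Lemma \ref{l:comp},
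\begin{align*}
\cB(\phi_\vee)-\cB(\phi_1)&=-2\int_0^1\!\!\int_0^\pi\psi'\,\big(T(\phi_1+\tau\psi)\big)'\dd\theta\dd\tau\\
&\le-2\int_0^1\!\!\int_0^\pi\psi'\,\big(T(\phi_\wedge+\tau\psi)\big)'\dd\theta\dd\tau=\cB(\phi_2)-\cB(\phi_\wedge).
\end{align*}
Since $\|\phi_\vee\|_X^2+\|\phi_\wedge\|_X^2=\|\phi_1\|_X^2+\|\phi_2\|_X^2$, we obtain
\[
\cJ(\phi_\vee)+\cJ(\phi_\wedge)\le\cJ(\phi_1)+\cJ(\phi_2).
\]
So $\phi_\vee$ is a minimizer. In particular $T\phi_\vee=\phi_\vee$ and $\phi_\vee\in C^2$.

\medskip
\textbf{Step 2}: The force fields do not cross.

All three derivatives vanish at $0$, so $\phi_\vee''(0)=\phi_i''(0)$ for some $i\in\{1,2\}$. This means that
\[
\int\big(n^s_{\phi_\vee}(0)-n^s_{\phi_i}(0)\big)\dd\nu(s)=0 .
\]
By Lemma \ref{l:comp}, $n^s_{\phi_\vee}\equiv n^s_{\phi_i}$ for $\nu$-almost every $s$. Hence $\phi_\vee=T\phi_\vee=T\phi_i=\phi_i$. Thus one of the nonnegative functions $\phi_1',\phi_2'$ lies above the other on $[0,\pi]$. As $\cP(Q_i)=\int_0^\pi\phi_i'^2$, the inequality $\cP(Q_1)\le\cP(Q_2)$ implies $\phi_1'\le\phi_2'$, which is the announced comparison. If $\cP(Q_1)=\cP(Q_2)$, then $\phi_1=\phi_2$ and $Q_1=Q_2$.
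\end{proof}

\section{Uniqueness of the ground state}\label{s:unique}
This section contains the proof of Theorem \ref{t:unique}. The hypotheses of items (2) and (3) pass from $f_0$ to $\lambda f_0$, with the same $S$ and with mass $\lambda M$. For these two items it is therefore enough to prove uniqueness in $\cG(f_0)$, assuming $M\ge S^2$ in item (3).

\subsection{All but countably many masses}
Replacing $f_0$ by $\lambda f_0$ replaces $\nu$ by $\lambda\nu$. The potentials of the ground states of $\lambda f_0$ are thus the minimizers of
\begin{equation}\label{Ibeta}
\cI(\beta)=\min_{\phi\in X}\Big(\frac\beta2\|\phi\|_X^2+\cB(\phi)\Big),\qquad\beta=\frac1\lambda .
\end{equation}
The function $\cI$ is concave on $(0,\infty)$, so it is differentiable outside a countable set. For every minimizer $\phi$, the number $\frac12\|\phi\|_X^2$ is a supergradient of $\cI$ at $\beta$. At a point of differentiability, all ground states therefore have $\cP=\cI'(\beta)$. By Theorem \ref{t:order} they are translates of each other. This proves item (1).

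\subsection{Convex profiles}
Let $N(s)=\int_{(0,s]}\sigma\dd\nu(\sigma)$. The right derivative of $\frac1s\int_0^sf_0^\#=\int_0^1f_0^\#(\sigma s)\dd\sigma$ is $-N(s)/s^2$. The hypothesis of item (2) thus gives
\begin{equation}\label{N}
N(\sqrt\tau s)\ge\tau N(s)\qquad\text{for }s>0,\ 0<\tau<1 .
\end{equation}
If $0$ is the only minimizer of $\cJ$, there is nothing to prove. Otherwise let $\phi\ne0$ be the potential of a centred ground state.

\medskip
\textbf{Step 1}: For each $\tau\in(0,1)$ there is $\delta_\tau>0$ such that
\begin{equation}\label{sub}
\big(T(\tau\phi)\big)'\ge(\tau+\delta_\tau)\,\phi'\qquad\text{on }[0,\pi].
\end{equation}

Set $p_s(\theta)=\frac1s\int_0^\theta n^s_\phi-\frac\theta{2\pi}$. We have $n^s_{\tau\phi}=\sqrt\tau\,n_\phi^{s/\sqrt\tau}$, so replacing $\phi$ by $\tau\phi$ turns $p_s$ into $p_{s/\sqrt\tau}$. By Lemma \ref{l:comp}, the continuous function $s\mapsto p_s(\theta)$ is nonincreasing. Letting $\tau\to0$ shows that it tends to $0$ at infinity. Write $p_s(\theta)=\gamma_\theta([s,\infty))$ with a positive measure $\gamma_\theta$. By \eqref{Tprime} and Fubini's theorem, for $0<\tau\le1$,
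\[
\big(T(\tau\phi)\big)'(\theta)=\int p_{s/\sqrt\tau}(\theta)\,s\dd\nu(s)=\int N(\sqrt\tau\sigma)\dd\gamma_\theta(\sigma).
\]
The function $N(\sqrt\tau\sigma)-\tau N(\sigma)$ is nonnegative by \eqref{N}, and it tends to $(1-\tau)M$ as $\sigma\to\infty$. Since $T\phi=\phi$, there is $\sigma_0$ such that
\[
\big(T(\tau\phi)\big)'-\tau\phi'\ge\tfrac12(1-\tau)M\,p_{\sigma_0}\qquad\text{on }[0,\pi].
\]
The function $p_{\sigma_0}$ is concave in $\theta$, vanishes at $0$ and $\pi$, and is not identically zero. It is therefore bounded below by a positive multiple of $\min(\theta,\pi-\theta)$, hence of $\phi'$. This proves \eqref{sub}.

\medskip
\textbf{Step 2}: Conclusion.

By \eqref{dB} and \eqref{sub}, $\tau\mapsto\cJ(\tau\phi)$ is strictly decreasing on $[0,1]$. So $0$ is not a minimizer. Let $\tilde\phi\neq0$ be the potential of another centred ground state, and let $\tau$ be the largest number with $\tau\phi'\le\tilde\phi'$ on $[0,\pi]$. Since $\tilde\phi'$ is concave, $\tau>0$. If $\tau<1$, Lemma \ref{l:comp} and \eqref{sub} give
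\[
\tilde\phi'=(T\tilde\phi)'\ge\big(T(\tau\phi)\big)'\ge(\tau+\delta_\tau)\phi',
\]
a contradiction. So $\tilde\phi'\ge\phi'$, and by symmetry $\tilde\phi=\phi$. This proves item (2).

\subsection{Large masses}\label{s:large}
Assume that $M\ge S^2$. The measure $\nu$ is carried by $(0,S]$.

\medskip
\textbf{Step 1}: The density of a centred ground state $Q$ vanishes outside $[-\frac{3\pi}4,\frac{3\pi}4]$.

Let $f$ be the function with $\{f>h\}=\{|\theta|<\frac\pi2,\ |v|<\frac{\mu(h)}{2\pi}\}$. Then $\mu_f=\mu$ and $\rho_f=2\bar\rho\,\mathbf 1_{|\theta|<\pi/2}$, so that
\[
\cP(f)=\frac{\pi M^2}{48},\qquad\cK(f)=\int\frac{s^3}{24\pi^2}\dd\nu\le\frac{M^2}{24\pi^2}.
\]
Let $\phi=\phi_Q$ and $\bar g=\max\phi'$. From $\pi\bar g^2\ge\cP(Q)\ge-\cH(Q)\ge-\cH(f)$ we get $\bar g\ge M/8$. By concavity, $\phi'\ge\frac{\bar g}\pi\min(\theta,\pi-\theta)$ on $[0,\pi]$. Hence $\phi(\frac{3\pi}4)-\phi(\theta)\ge\frac{3\pi}{32}\bar g$ for $|\theta|\le\frac\pi2$, and
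\[
a_\phi\big(\phi(\tfrac{3\pi}4)\big)\ge\pi\sqrt{3\pi M/32}>\sqrt M\ge S .
\]
So $e_\phi(s)<\phi(\frac{3\pi}4)$ for $s\le S$, which proves the claim.

\medskip
\textbf{Step 2}: Comparison with dilations.

Consider any centred steady state whose density $\rho$ has support $[-r,r]$ with $r\le\frac{3\pi}4$. On $[0,r]$ the density is continuous, nonincreasing and nonconstant. Its mean over $(0,\theta)$, for $\theta<r$, is thus larger than $\frac M{2r}\ge\frac43\bar\rho$. In terms of the potential,
\begin{equation}\label{third}
3\phi'(\theta)>\bar\rho\,\theta\qquad\text{for }0<\theta<r .
\end{equation}

Let now $\phi_1,\phi_2$ be the potentials of two centred ground states. Let $m_i(\theta)=\phi_i'(\theta)+\bar\rho\theta$ be their cumulated masses, and let $[-r,r]$ be the support of the first density. The function
\[
\Theta(\sigma)=\sup_{0<x\le r}\frac{\phi_2'(x/\sigma)}{\phi_1'(x)},\qquad\sigma\ge1,
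\]
is continuous and bounded, since $\phi_i'(x)/x$ extends to a positive continuous function on $[0,r]$.

Suppose that $\Theta(1)>1$. Then $\Theta(\sigma)=\sigma^3$ for some $\sigma>1$. Let $\tilde\phi$ be the even continuous function with $\tilde\phi(\theta)=\sigma^2\phi_1(\sigma\theta)$ on $[0,r/\sigma]$ and $\tilde\phi'=\phi_2'$ on $(r/\sigma,\pi)$. Then $\tilde\phi-\phi_2$ is nondecreasing on $[0,\pi]$. For $\nu$-almost every $s$ we have $e_{\phi_1}(s)\le\phi_1(r)$, so that $n^s_{\tilde\phi}(\theta)$ equals $\sigma n^s_{\phi_1}(\sigma\theta)$ on $[0,r/\sigma]$ and vanishes on $[r/\sigma,\pi]$. Lemma \ref{l:comp} gives $m_2(x/\sigma)\le m_1(x)$ for $0\le x\le r$. With \eqref{third},
\[
\phi_2'(x/\sigma)\le\phi_1'(x)+\bar\rho x\Big(1-\frac1\sigma\Big)\le\Big(4-\frac3\sigma\Big)\phi_1'(x).
\]
Thus $\sigma^3\le4-3/\sigma$, which is false for $\sigma>1$.

So $\Theta(1)\le1$, that is, $m_2\le m_1$ on $[0,r]$. On $[r,\pi]$ we have $m_2\le M/2=m_1$. Exchanging the two states gives $\phi_1=\phi_2$. This proves item (3).

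\subsection{Failure of uniqueness}
For $\phi\in X$ and any profile, the test function $n=\frac s{2\pi}-\frac{8\pi}s\phi$ in \eqref{dual} gives
\begin{equation}\label{cubic}
B_\phi(s)\le B_0(s)-\frac{4\pi}s\int_\T\phi^2-\frac{64\pi^3}{3s^3}\int_\T\phi^3\qquad\text{if }\|\phi\|_{L^\infty}\le\frac{s^2}{16\pi^2}.
\end{equation}
Under the hypothesis of item (4), $\nu$ is carried by $[s_0,\infty)$ for some $s_0>0$. Let $\beta_0=8\pi\int s^{-1}\dd\nu$. We use \eqref{cubic} on one side. On the other side we take $e=e_0(s)$ in \eqref{dual} and apply Taylor's formula to $\Psi$. There are thus $c,C>0$ such that, for $\|\phi\|_X$ small,
\begin{equation}\label{two}
\beta_0\int_\T\phi^2+2c\int_\T\phi^3\le2\big(\cB(0)-\cB(\phi)\big)\le\beta_0\|\phi\|_X^2+C\|\phi\|_X^3 .
\end{equation}
Consider the quotient
\[
\mathcal R(\phi)=\frac{2(\cB(0)-\cB(\phi))}{\|\phi\|_X^2},\qquad\phi\ne0 .
\]
Its upper limit at $0$ is at most $\beta_0$, and $\mathcal R(\phi)\le C/\|\phi\|_X$ because $\cB$ is Lipschitz. So $\beta_*=\sup\mathcal R$ is finite.

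For $\phi=\eps\cos\theta+b\eps^2\cos2\theta$ we have $\|\phi\|_X^2-\int\phi^2=3\pi b^2\eps^4$ and $\int\phi^3=\frac{3\pi}2b\eps^4$. By \eqref{two}, for small $\eps$,
\[
(\mathcal R(\phi)-\beta_0)\|\phi\|_X^2\ge3\pi\eps^4\,b\,(c-\beta_0b).
\]
Taking $0<b<c/\beta_0$ shows that $\beta_*>\beta_0$. A maximizing sequence for $\mathcal R$ therefore stays away from $0$ and from infinity. Since $\cB$ is weakly continuous, any weak limit $\phi_*$ satisfies $\cB(\phi_*)<\cB(0)$ and $\frac{\beta_*}2\|\phi_*\|_X^2+\cB(\phi_*)\le\cB(0)$. By the definition of $\beta_*$, $\cI(\beta_*)=\cB(0)$. So both $0$ and $\phi_*\ne0$ are minimizers in \eqref{Ibeta} for $\beta=\beta_*$. This proves item (4) and completes the proof of Theorem \ref{t:unique}.\qed

\section{Orbital stability of the ground states}\label{s:stab}
Along a solution, the map $t\mapsto\phi_{f(t)}$ is continuous with values in $X$. Indeed, the mass is constant and $\cK(f(t))$ is bounded, so each Fourier coefficient $\hat\rho_j(t)$ of the density is continuous in time. These coefficients are uniformly bounded, and those of $\phi_{f(t)}'$ are $\hat\rho_j(t)/(ij)$ for $j\neq0$. Dominated convergence gives the claim.

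\subsection{Proof of Theorem \ref{t:stab}}\label{s:main}
Suppose that item (2) fails. Then there are $\eps>0$, solutions $f^k$ with $\|f^k_{init}-Q\|_\cE\to0$, and times $t_k$ such that $f^k(t_k)$ is at distance at least $\eps$ from every ground state with $\cP\in I$. By Lemma \ref{l:control} and the conservation laws,
\[
\sup_t\cD(f^k(t))\to0,\qquad\limsup_{k\to\infty}\ \sup_t\cH(f^k(t))\le H_0 .
\]
So Lemma \ref{l:compact} applies to $(f^k(t_k'))$ for any choice of times $t_k'$.

Along a subsequence, $f^k(t_k)$ converges to a ground state $\tilde Q$, and $\cP(\tilde Q)\notin I$. Hence there is $p\notin\Sigma$ strictly between $\cP(Q)$ and $\cP(\tilde Q)$. By continuity in time, for large $k$ there is $t_k'\in(0,t_k)$ with $\cP(f^k(t_k'))=p$. A subsequence of $(f^k(t_k'))$ converges to a ground state, so $p\in\Sigma$. This contradiction proves the estimate of item (2).

If $I$ is a point, the ground states with $\cP\in I$ are the translates of $Q$, by Theorem \ref{t:order}. So $Q$ is orbitally stable. Item (1) is this statement for the profile $\lambda f_0$, combined with Theorem \ref{t:unique}(1).\qed

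\subsection{Second variation of the reduced energy}
Let $Q$ be a centred steady state. We take $f_0=Q$, so that $\phi=\phi_Q$ is a fixed point of $T$, and we write $\rho=\rho_Q$, $e_s=e_\phi(s)$, $n_s=n^s_\phi$. Let $w_s=4/n_s$ where $n_s>0$, and $w_s=0$ elsewhere. The image of $\nu$ under $s\mapsto e_s$ is the measure $-\mathrm dF$ on $(\min\phi,\infty)$. So \eqref{q} reads
\[
q(\psi)=\int q_s(\psi)\dd\nu(s),\qquad q_s(\psi)=\inf_{c\in\R}\int_\T w_s(\psi-c)^2 .
\]
If $\phi=0$, then $w_s=8\pi/s$ and
\begin{equation}\label{hom}
\kappa(Q)=8\pi\int\frac{\mathrm d\nu(s)}s,\qquad q(\psi)=\kappa(Q)\int_\T\psi^2\quad(\psi\in X).
\end{equation}
If $\phi\ne0$, Lemma \ref{l:shape} shows that $w_s$ is integrable, except when $e_s=\max\phi$. In that case $w_s$ blows up like $|\theta-\pi|^{-1}$, and the infimum is reached at $c=\psi(\pi)$. The next lemma is proved in the Appendix.

\begin{lem}\label{l:second}
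Assume that $\phi\ne0$ or $\kappa(Q)<\infty$. Then $q$ is a weakly sequentially continuous quadratic form on $X$. If $\psi_k\rightharpoonup\psi$ in $X$ and $0<\eps_k\to0$, then
\[
\cJ(\phi+\eps_k\psi_k)-\cJ(\phi)=\frac{\eps_k^2}2\big(\|\psi_k\|_X^2-q(\psi)+o(1)\big).
\]
\end{lem}

The form $q$ is invariant under $\theta\mapsto-\theta$, so even and odd functions are orthogonal for it.

\begin{lem}\label{l:parity}
Assume that $\phi\ne0$.
\begin{enumerate}
\item If $\psi\in X$ is odd, then $q(\psi)\le\|\psi\|_X^2$, with equality only for multiples of $\phi'$.
\item There is a symmetric kernel $G\ge0$ on $(0,\pi)^2$ such that, for even $\psi\in X$,
\[
q(\psi)=2\int_0^\pi\!\!\int_0^\pi G(x,y)\psi'(x)\psi'(y)\dd x\dd y .
\]
The supremum $\kappa(Q)$ is attained by a function which is nondecreasing on $[0,\pi]$.
\end{enumerate}
\end{lem}

\begin{proof}
For odd $\psi$ the optimal constant is $0$. So $q(\psi)=\int_\T V\psi^2$ with $V=\int w_s\dd\nu$. Let $g=\phi'$, which is positive on $(0,\pi)$. Each $n_s$ is absolutely continuous, with $n_s'=-w_sg$. By Tonelli's theorem, $g'=\rho-\bar\rho$ is absolutely continuous and $g''=-Vg$. For $\psi\in C_c^\infty(0,\pi)$, an integration by parts gives
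\[
\int_0^\pi(\psi'^2-V\psi^2)=\int_0^\pi\Big(\psi'-\frac{g'}g\psi\Big)^2 .
\]
By density, the continuity of $q$ and Fatou's lemma, the inequality $\ge$ holds for all $\psi\in H^1_0(0,\pi)$. This proves (1).

Let $\Omega_s(x)=\int_0^xw_s$. If $e_s\ne\max\phi$ and $\psi$ is even, then $q_s(\psi)$ is $2\Omega_s(\pi)$ times the variance of $\psi$ for the probability density $w_s/\Omega_s(\pi)$ on $(0,\pi)$. Writing $\psi(z)=\psi(0)+\int_0^\pi\mathbf 1_{x<z}\psi'(x)\dd x$, we obtain the formula of (2) for $q_s$, with the kernel
\[
G_s(x,y)=\Omega_s(\min(x,y))\Big(1-\frac{\Omega_s(\max(x,y))}{\Omega_s(\pi)}\Big).
\]
If $e_s=\max\phi$, writing $\psi(\pi)-\psi(z)=\int_z^\pi\psi'$ gives the same formula with $\Omega_s(\pi)=\infty$. We set $G=\int G_s\dd\nu$. The supremum is attained because $q$ is nonzero and weakly continuous. Replacing $\psi'$ by $|\psi'|$ on $(0,\pi)$ preserves the norm and does not decrease $q$.
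\end{proof}

\subsection{Proof of Theorem \ref{t:quant}}\label{s:quant}
Steps 1 and 2 prove item (1), and Steps 3 and 4 prove items (2) and (3).

\medskip
\textbf{Step 1}: Local coercivity.

Assume that $\kappa=\kappa(Q)<1$, and let $d(\chi)=\min_{\theta_0}\|\chi(\cdot+\theta_0)-\phi\|_X$. We claim that there are $c,\delta_0>0$ such that
\begin{equation}\label{coer}
\cJ(\chi)-\cJ(\phi)\ge c\,d(\chi)^2\qquad\text{for all }\chi\in X\text{ with }d(\chi)\le\delta_0 .
\end{equation}
If not, after translations we find $\chi_k=\phi+\eps_k\psi_k$ with $0<\eps_k=d(\chi_k)\to0$, $\|\psi_k\|_X=1$ and $\cJ(\chi_k)-\cJ(\phi)\le\eps_k^2/k$. The optimality of the shift gives $\int\psi_k'\phi''=0$. Let $\psi$ be a weak limit of $(\psi_k)$. Then $\|\psi\|_X\le1$, $\int\psi'\phi''=0$, and $q(\psi)\ge1$ by Lemma \ref{l:second}.

If $\phi=0$, this contradicts \eqref{hom} and Wirtinger's inequality. If $\phi\ne0$, we split $\psi$ into its even and odd parts and use Lemma \ref{l:parity}:
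\[
1\le q(\psi_{e})+q(\psi_{o})\le\kappa\|\psi_{e}\|_X^2+\|\psi_{o}\|_X^2\le1 .
\]
So $\psi_e=0$ and $\psi$ is a nonzero multiple of $\phi'$. This contradicts $\int\psi'\phi''=0$.

\medskip
\textbf{Step 2}: The estimates.

By Lemma \ref{l:control}, $\zeta\to0$ as $f_{init}\to Q$ in $\cE$. By \eqref{JH} and the conservation laws, $\cJ(\phi_{f(t)})-\cJ(\phi)\le C\zeta$ for all $t$. The function $t\mapsto d(\phi_{f(t)})$ is continuous and initially small. For small $\eta$, \eqref{coer} prevents it from reaching $\delta_0$, and so $d(\phi_{f(t)})^2\le C\zeta$ for all $t$. With the optimal shift $\theta(t)$ we get $Z(f(t,\cdot+\theta(t),\cdot))\le C\zeta$. Orbital stability follows from Lemma \ref{l:control}.

For the $L^1$ estimate we show that $\omega(\delta)\le C\delta\log(2+1/\delta)$. For all $e\in\R$,
\[
a_\phi(e+\delta)-a_\phi(e-\delta)\le C\delta\int_\T(\delta+|e-\phi|)^{-1/2}\dd\theta .
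\]
If $\phi=0$ and $e=e_s$, the right-hand side is at most $C\delta/s$, and we conclude with \eqref{hom}. If $\phi\ne0$, we change variables by $u=\phi(\theta)$. By \eqref{morse}, the integral is at most
\[
C\sum_\pm\int_{u_-}^{u_+}|u-u_\pm|^{-1/2}(\delta+|e-u|)^{-1/2}\dd u .
\]
The region $|u-u_\pm|\le\delta$ contributes $O(1)$. Elsewhere the integrand is at most $|u-u_\pm|^{-1}+(\delta+|e-u|)^{-1}$, which contributes $O(\log(2+1/\delta))$ uniformly in $e$. This proves the bound on $\omega$.

We now take $\delta^2=\zeta/\log(2+1/\zeta)$ in \eqref{cheb}, or let $\delta\to0$ if $\zeta=0$. This gives the $L^1$ estimate. If $Q$ has compact support, $\mu$ is bounded, and \eqref{Dcont} with $A=\mu(0)$ gives $\zeta\le C\|f_{init}-Q\|_\cE$.

\medskip
\textbf{Step 3}: Clusters of length at most $3\pi/2$.

Let $[-r,r]$ be the support of $\rho$, with $r\le\frac{3\pi}4$. For $\nu$-almost every $s$, $n_s$ vanishes on $[r,\pi]$. So $G$ vanishes outside $(0,r)^2$. Consider the generator of the dilations used in Section \ref{s:large},
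\[
\psi_*=2\phi+\theta\phi'\qquad\text{on }[0,\pi].
\]
Since $2w_s(e_s-\phi)=n_s$ and $n_s'=-w_s\phi'$, we have $w_s(2e_s-\psi_*)=(\theta n_s)'$. The integral of this function over $(0,\pi)$ is zero, so the $w_s$-mean of $\psi_*$ is $2e_s$. The covariance computation of Lemma \ref{l:parity} then gives
\[
\int_0^\pi G_s(x,y)\psi_*'(y)\dd y=\int_0^xw_s(2e_s-\psi_*)=x\,n_s(x).
\]
By \eqref{third}, $\psi_*'=\theta\rho+3\phi'-\bar\rho\theta>\theta\rho\ge0$ on $(0,r)$. Hence
\[
\int_0^rG(x,y)\psi_*'(y)\dd y=x\rho(x)<\psi_*'(x)\qquad\text{for }0<x<r .
\]
We apply Schur's test. For even $\psi\in X\setminus\{0\}$ and $x,y\in(0,r)$,
\[
2\psi'(x)\psi'(y)\le\psi'(x)^2\frac{\psi_*'(y)}{\psi_*'(x)}+\psi'(y)^2\frac{\psi_*'(x)}{\psi_*'(y)},
\]
and therefore
\[
q(\psi)\le2\int_0^r\psi'(x)^2\frac{x\rho(x)}{\psi_*'(x)}\dd x<\|\psi\|_X^2 .
\]
Since the supremum is attained, $\kappa(Q)<1$.

\medskip
\textbf{Step 4}: Almost every mass.

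Suppose first that a homogeneous state $Q$ is a ground state. We have $B_\chi(s)\le B_0(s)$ for all $\chi\in X$ and $s>0$, by testing \eqref{dual} with a constant. With \eqref{cubic} for $\chi=\eps\cos\theta$,
\[
0\le\cJ(\chi)-\cJ(0)\le\frac{\pi\eps^2}2\Big(1-8\pi\int_{\{s\ge4\pi\sqrt\eps\}}\frac{\mathrm d\nu}s\Big).
\]
So $\kappa(Q)\le1$. A homogeneous ground state of $\lambda f_0$ can only be $\lambda f_0^{*0}$, and $\kappa(\lambda f_0^{*0})=\lambda\,\kappa(f_0^{*0})$ by \eqref{hom}. Equality thus occurs for at most one value of $\lambda$.

We turn to inhomogeneous ground states. The concave function $\cI$ of \eqref{Ibeta} has a second order Taylor expansion at almost every $\beta$, because its monotone derivative is differentiable almost everywhere. Fix such a $\beta$. Replacing $f_0$ by $f_0/\beta$, we may assume that $\beta=1$. Let $\phi\ne0$ be the potential of the centred ground state $Q$. For all $\chi\in X$ and all small $|\sigma|$,
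\[
\cJ(\chi)+\frac\sigma2\|\chi\|_X^2\ge\cI(1+\sigma)\ge\cJ(\phi)+\frac\sigma2\|\phi\|_X^2-C\sigma^2 .
\]
Let $\psi$ be the maximizer given by Lemma \ref{l:parity}(2), with $\|\psi\|_X=1$. Since $\psi'\ge0$ and $\phi'>0$ on $(0,\pi)$, the number $\alpha=\int_\T\phi'\psi'$ is positive. Take $\chi=\phi+\eps\psi$ and $\sigma=-b\eps$, divide by $\eps^2$ and let $\eps\to0$. Lemma \ref{l:second} gives
\[
\tfrac12\big(1-\kappa(Q)\big)\ge b\alpha-Cb^2 .
\]
The right-hand side is positive for small $b>0$. So $\kappa(Q)<1$.\qed

\appendix
\section{Proof of Lemma \ref{l:second}}
Let $y_s=e_s-\phi$, which is nonzero almost everywhere on $\T$. Set
\[
D(y,z)=\Psi(y+z)-\Psi(y)-\Psi'(y)z,\qquad\Phi_s(\chi)=B_\phi(s)+\int_\T n_s\chi-B_{\phi+\chi}(s).
\]
Since $T\phi=\phi$,
\begin{equation}\label{A1}
\cJ(\phi+\chi)-\cJ(\phi)=\frac12\|\chi\|_X^2-\int\Phi_s(\chi)\dd\nu(s).
\end{equation}
The second formula in \eqref{dual} and the identity $s=\int\Psi'(y_s)$ give
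\begin{equation}\label{A2}
\Phi_s(\chi)=\min_{c\in\R}\int_\T D(y_s,c-\chi)\dd\theta .
\end{equation}
The minimum is attained at $c=e_{\phi+\chi}(s)-e_s$, which satisfies $|c|\le\|\chi\|_{L^\infty}$. For $y\ne0$ we have $|\sqrt{(y+z)_+}-\sqrt{y_+}|\le|z|/\sqrt{|y|}$. Therefore
\begin{equation}\label{A3}
0\le D(y,z)\le\frac{\sqrt2\,z^2}{\sqrt{|y|}},\qquad 0\le w_s=\Psi''(y_s)\le\frac{\sqrt2}{\sqrt{|y_s|}} .
\end{equation}

\medskip
\textbf{Step 1}: A uniform bound.

Suppose that $\phi\ne0$. Let $\theta_s=0$ if $e_s\le\frac12(u_-+u_+)$, and $\theta_s=\pi$ otherwise. We claim that
\begin{equation}\label{A4}
\sup_{s>0}\int_0^\pi|\theta-\theta_s|^{1/2}|y_s|^{-1/2}\dd\theta<\infty .
\end{equation}
Let $u_s=\phi(\theta_s)$, and let $u_s'$ be the other endpoint of $[u_-,u_+]$. By Lemma \ref{l:shape}, $|\theta-\theta_s|^2\le C|\phi(\theta)-u_s|$ on $[0,\pi]$. With \eqref{morse}, the integral is at most
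\[
C\int_{u_-}^{u_+}|u-u_s|^{-1/4}\,|u-u_s'|^{-1/2}\,|u-e_s|^{-1/2}\dd u .
\]
The point $u_s'$ is at distance at least $\frac12(u_+-u_-)$ from both $u_s$ and $e_s$. So the integrand is at most
\[
C\big(|u-u_s'|^{-1/2}+|u-u_s|^{-3/4}+|u-e_s|^{-3/4}\big),
\]
and \eqref{A4} follows. Taking $c=\chi(\theta_s)$ in \eqref{A2} and in the definition of $q_s$, we obtain
\begin{equation}\label{A5}
\Phi_s(\chi)+q_s(\chi)\le C_s\|\chi\|^2_{C^{1/4}},\qquad\int C_s\dd\nu(s)<\infty,
\end{equation}
where $C_s$ does not depend on $s$. If $\phi=0$, we put $\theta_s=0$. Then \eqref{A5} holds with $C_s=C/s$, by \eqref{A3} and \eqref{hom}.

Each $q_s$ is a nonnegative quadratic form. So is $q$, and it is continuous for the $C^{1/4}$ norm. Since $X$ embeds compactly in $C^{1/4}(\T)$, the first assertion of the lemma follows.

\medskip
\textbf{Step 2}: Passage to the limit.

Let $\psi_k\rightharpoonup\psi$ in $X$, so that $\psi_k\to\psi$ in $C^{1/4}$. Fix $s$. If $y\ne0$ and $z_k\to z$, then $\eps_k^{-2}D(y,\eps_kz_k)\to\frac12\Psi''(y)z^2$.

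Write the optimal constant for $\Phi_s(\eps_k\psi_k)$ as $\eps_kc_k$. The sequence $(c_k)$ is bounded. Fatou's lemma, applied along subsequences on which it converges, gives
\[
\liminf_{k\to\infty}\eps_k^{-2}\Phi_s(\eps_k\psi_k)\ge\tfrac12q_s(\psi).
\]
For the reverse inequality, write the optimal constant for $q_s(\psi)$ as $\psi(\theta_s)+c_0$, and take $c=\eps_k(\psi_k(\theta_s)+c_0)$ in \eqref{A2}. After division by $\eps_k^2$, the integrand is at most
\[
C\big(\operatorname{dist}(\theta,\theta_s)^{1/2}+c_0^2\big)\,|y_s|^{-1/2}.
\]
This function is integrable. Indeed, $|y_s|^{-1/2}$ is integrable unless $e_s=\max\phi$, and in that case $c_0=0$ and \eqref{A4} applies. By dominated convergence,
\[
\limsup_{k\to\infty}\eps_k^{-2}\Phi_s(\eps_k\psi_k)\le\tfrac12q_s(\psi).
\]
Thanks to \eqref{A5}, the limit can be integrated with respect to $\nu$. With \eqref{A1}, this proves the lemma.\qed

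\end{document}
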